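# Distributed variable selection in high dimensions: the exact communication exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much communication is needed for support recovery in sparse linear regression with independent Gaussian design, when $n$ observations are spread over $M$ machines and no machine has nearly enough data on its own. Suppose that $s$ of the $p$ coefficients are nonzero, with magnitude $a$, and write $n=R\cdot 2(s+a^{-2})\log(p/s)$. Up to a factor $p^{o(1)}$, the optimal number of bits is $Mp$ when $R>1$. It is $Mp+ns(p/s)^{1-R}$ when $R<1$ and $n$ is above the information-theoretic threshold. The lower bounds allow arbitrary interaction and unlimited computation, and they use no complexity conjecture. For $R>1$ the optimum is attained in polynomial time, even for heterogeneous signals. For $R<1$ it is attained by marginal screening followed by best subset selection. We deduce the memory required by multi-pass streaming algorithms. At polynomial sparsity and high signal-to-noise ratio, the sharp sample size for algorithms with nearly linear memory and few passes is $2s\log\min(s,p/s)$.

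**Keywords:** Best Subset Selection; Communication Complexity; Distributed Inference; Marginal Screening; Statistical–Computational Gap; Variable Selection.

## 1 Introduction

We work with the linear model
$$Y=X\beta+E,\tag{1.1}$$
where $X\in\mathbb R^{n\times p}$ and $E\in\mathbb R^n$ have independent $\mathsf N(0,1)$ entries. The vector $\beta$ has $s$ nonzero entries, each of magnitude at least $a$. The goal is to find its support $\mathcal S(\beta)$.

Roy, Tewari and Zhu (2022) study this problem for $s=O(\log p)$ and $a^2=2r(\log p)/n$. They show that marginal screening can fail on heterogeneous signals, while best subset selection (BSS) and an efficient two-stage method succeed for $r>1$. They end by asking what happens when the data sit in different places and communication is limited. We answer that question for growing sparsity up to $p^{1-\Omega(1)}$, and for weak and strong signals alike.

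Two sample sizes organize the centralized problem:
$$n_{\rm inf}=\frac{2s\log(p/s)}{\log(1+sa^2)},\qquad n_{\rm alg}=2(s+a^{-2})\log(p/s).$$
For signals of equal magnitude, $n_{\rm inf}$ is the information-theoretic threshold for finding almost all of the support (Scarlett and Cevher, 2017; Reeves, Xu and Zadik, 2019). The larger number $n_{\rm alg}$ is where marginal screening begins to do so. At the noise levels considered here, no polynomial-time method is known to need fewer samples. The ratio $n_{\rm alg}/n_{\rm inf}$ diverges with $sa^2$. Evidence that this gap is intrinsic comes from the overlap gap property (Gamarnik and Zadik, 2022) and from low-degree bounds for a related testing problem (Bandeira et al., 2022).

In the distributed problem, averaging methods send about $p$ numbers per machine (Lee et al., 2017). Voting methods send fewer if the local signal is strong enough (Amiraz, Krauthgamer and Nadler, 2022; Fonseca and Nadler, 2023). Steinhardt and Duchi (2015) and Braverman et al. (2016) prove lower bounds for estimation. These works do not say whether the statistical advantage of BSS survives a communication limit.

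We show that, with $n\sim R\,n_{\rm alg}$, the optimal number of bits for signals of equal magnitude is
$$p^{o(1)}\times\begin{cases}Mp,&R>1,\\ Mp+ns(p/s)^{1-R},&R<1\ \text{ and }\ \liminf n/n_{\rm inf}>1.\end{cases}\tag{1.2}$$
The first line is also the minimax cost over heterogeneous signals.

For example, take $s\sim p^{2/3}$, $a=1$ and $M\sim\log^2p$. The cost is $p^{1+o(1)}$ for $R>1$ and $p^{(5-R)/3+o(1)}$ for $R<1$. The exponent jumps from $1$ to $4/3$ exactly at $n_{\rm alg}$. It then rises towards $5/3$, which corresponds to sending all the data. So the conjectured computational threshold is a provable threshold for communication.

Section 2 describes the model of communication and the asymptotic regime. Section 3 gives the lower bounds. Section 4 gives matching protocols and the consequences for memory. All proofs are in the supplementary material.

**Notation.** Limits are taken as $p\to\infty$, and inequalities are claimed for large $p$. We write $L=\log(p/s)$, $V=1+sa^2$ and $\tau=sa^2/V$, so that $n_{\rm alg}=2sL/\tau=2LV/a^2$. We put $r=na^2/(2\log p)$. The norm $\|\cdot\|$ is Euclidean, and $X_F$ consists of the columns of $X$ indexed by $F$. The letters $c,C$ denote positive constants that do not depend on $p$.

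## 2 The distributed regime

Fix a constant $C_0$ and define
$$\mathcal M_s^a=\Big\{\beta:\|\beta\|_0=s,\ \min_{j\in\mathcal S(\beta)}|\beta_j|\ge a,\ \|\beta\|\le p^{C_0}\Big\},\qquad \mathcal H_s^a=\{\beta\in\{0,\pm a\}^p:\|\beta\|_0=s\}.$$
The first is the heterogeneous class of Roy, Tewari and Zhu, with a polynomial cap so that numbers can be sent in $O(\log p)$ bits. The second is its homogeneous part.

Each of $M$ machines holds $\lfloor n/M\rfloor$ or $\lceil n/M\rceil$ observations. In a *$B$-bit protocol*, the machines write at most $B$ bits in total on a public board. The contents of the board determine who writes next. Each bit may be any measurable function of the board, the writer's data and random coins. The output $\widehat{\mathcal S}$ is computed from the final board and the public coins. Neither running time nor the number of rounds is restricted.

We assume the following.

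- **(R1)** $s\to\infty$ and $\log s/\log p\to\theta\in[0,1)$.
- **(R2)** $p^{-C_0}\le a\le p^{C_0}/\sqrt s$ and $\log^2(2+sa^2)=o(s\log p)$.
- **(R3)** $n/n_{\rm alg}\to R\in(0,\infty)$.
- **(R4)** $M\le n$ and $M/\log(2+sa^2)\to\infty$.

The second part of (R2) is automatic if $s/\log p\to\infty$ or $sa^2$ is bounded. The second part of (R4) says that each machine holds $o(n_{\rm inf})$ observations. Some such condition is needed, since otherwise one machine might solve the problem alone. In the scaling of Roy, Tewari and Zhu, $\theta=0$ and $R=r$.

A protocol achieves *almost full recovery* over a class if $|\widehat{\mathcal S}\,\triangle\,\mathcal S(\beta)|/s\to0$ in probability, uniformly over the class. It is *model consistent* if $\mathbb P_\beta(\widehat{\mathcal S}\ne\mathcal S(\beta))\to0$ uniformly.

## 3 Variable selection under a communication budget

### 3.1 Failure of all protocols below the budget

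The lower bound applies to a task much easier than recovery. The protocol may return a long list, and the list only has to contain a positive fraction of the true variables.

**Theorem 3.1.** *Assume (R1)–(R4), fix $\delta_0>0$, and let $\beta$ be uniform on $\mathcal H_s^a$. Consider either of the following cases.*

*(a) $d=p$ and $B\le Mp^{1-\delta_0}$.*

*(b) $R<1$, $d=s(p/s)^{1-R}$ and $B\le nd\,p^{-\delta_0}$.*

*Then every $B$-bit protocol with $|\widehat{\mathcal S}|\le d\,p^{-\delta_0}$ satisfies*
$$|\widehat{\mathcal S}\cap\mathcal S(\beta)|/s\to0\quad\text{in probability}.$$
*This holds even if $Y$ is given to every machine for free.*

Decreasing $\delta_0$ if necessary, we have $dp^{-\delta_0}\ge2s$. The theorem therefore rules out almost full recovery and model consistency, over both $\mathcal H_s^a$ and $\mathcal M_s^a$.

The number $d$ in (b) has a simple meaning. The standardized marginal correlation of a true variable is close to $\sqrt{2RL}$, and about $d$ null variables reach that level. Marginal screening thus reduces the dimension to about $d$. Part (b) says that no protocol can shorten this list by a polynomial factor until it has nearly enough bits to send every surviving column in full.

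The main difficulty is high signal-to-noise ratio. A direct-sum argument studies one coordinate after revealing the others. Revealing them lowers the effective noise variance from $1+sa^2$ to $1$, which removes the phenomenon we want to capture.

We instead follow the posterior of $\beta$ as bits are written. A potential $\Psi$ measures whether some subset of the true support has become unusually likely. Given $Y$, the true columns have a mean shift and a rank-one negative correlation. We show that while $\Psi$ is small, a short transcript cannot exploit most of this correlation. Once that part is removed, the transcript is exponentially unlikely to make $\Psi$ appreciable. Hence $\Psi$ avoids a certain interval, and one bit is too little to carry it across.

Several tools are borrowed. Fixing a maximal over-represented set, so that the rest is spread out, comes from Göös et al. (2016) and Alweiss et al. (2021). Stopping when a posterior first becomes significant is an idea of Raz (2017). Lemma A.1 uses Maurey's empirical method (Pisier, 1981). Lemma A.4 is a corruption bound in the spirit of Razborov (1992). Lemma A.5 decomposes by overlap, as in Scarlett and Cevher (2017).

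### 3.2 Comparison with previous literature

The closest result is that of Braverman et al. (2016). They show that rate-optimal sparse regression needs $\Omega(\min(n/M,p))$ bits per machine, and they ask whether $n/M$ or $p$ is correct when $n/M<p$. Part (a) gives $p^{1-o(1)}$. Indeed, suppose $sL/n\to0$ and take $a^2=2RL/n$ with $R$ a large constant. The $s$ largest entries of an estimator with squared risk $O(sL/n)$ would then include a positive fraction of the support. Part (a) also shows that schemes sending $p^{1-\Omega(1)}$ bits per machine cannot succeed with $n=O(n_{\rm alg})$ under (R4).

Steinhardt and Duchi (2015) prove a memory–sample tradeoff for one-pass sparse regression with sublinear memory. Sharan, Sidford and Valiant (2019) treat dense regression in one pass. Dagan and Shamir (2018), Dudeja and Hsu (2024) and Garg et al. (2026) give multi-pass bounds for other planted problems. To our knowledge, no earlier work locates a communication or multi-pass memory transition at $n_{\rm alg}$, or identifies the exponent in (b).

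## 4 Achieving the optimal communication cost

### 4.1 The protocol

Let $\mathsf T_t$ set to zero all entries of magnitude at most $t$. A *gradient round* with threshold $t$ is the update
$$\hat\beta\leftarrow\mathsf T_t\big(\hat\beta+X^\top(Y-X\hat\beta)/n\big).$$
Each machine posts its share of the gradient, so a round costs $O(Mp\log p)$ bits. The parameters of the problem are taken as known.

> **Algorithm 1.**
>
> *Stage 1, if $R>1$.* Choose $\epsilon_1>0$ with $\vartheta:=(1+3\epsilon_1)^2/R<1$. Put $\sigma_0^2=1+p^{2C_0}$ and $\sigma_{i+1}^2=\max(V,\vartheta\sigma_i^2)$. Starting from $\hat\beta=0$, run gradient rounds with thresholds $t_i=(1+\epsilon_1)\sigma_i\sqrt{2L/n}$. Stop after the first round with $\sigma_i^2=V$.
>
> *Stage 1, if $R\le1$.* Fix $\delta_0\in(0,1)$. Compute $\mathcal U=\{j:|X_j^\top Y|/n>a\sqrt{1-\delta_0/3}\}$ and post $(X_{\mathcal U},Y)$. Let $\hat\beta$ minimize $\|Y-Xv\|$ over $v\in\{0,\pm a\}^p$ with $\mathcal S(v)\subseteq\mathcal U$ and $\|v\|_0\le s$.
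>
> *Stage 2, if $\liminf r>r_0>(1+\sqrt\theta)^2$.* Choose $c_0$ with $r_0^{-1/2}<c_0<1-\sqrt{\theta/r_0}$. Run $C\log p$ gradient rounds with threshold $c_0a$.
>
> *Output* $\mathcal S(\hat\beta)$.

The ingredients are familiar. They are iterative hard thresholding (Blumensath and Davies, 2009), geometrically decreasing thresholds (Ndaoud, 2020), and screening before selection (Fan and Lv, 2008).

### 4.2 Model consistency of the protocol

**Theorem 4.1.** *Assume (R1)–(R3) and $M\le n$.*

*(a) If $R>1$, Stage 1 achieves almost full recovery over $\mathcal M_s^a$ in polynomial time with $O(Mp\log^2p)$ bits.*

*(b) If $R\le1$ and $\liminf n/n_{\rm inf}>1$, Stage 1 achieves almost full recovery over $\mathcal H_s^a$ with $O(Mp\log^2p)+ns(p/s)^{1-R}p^{\delta_0}$ bits.*

*In both cases, if $\liminf r>(1+\sqrt\theta)^2$, then Algorithm 1 is model consistent over the same class within the same budget.*

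Theorems 3.1 and 4.1 together prove (1.2). The condition $r>(1+\sqrt\theta)^2$ is the exact-recovery boundary of the Gaussian sequence model (Butucea et al., 2018). It reduces to $r>1$ when $\theta=0$. In the regime of Roy, Tewari and Zhu, with $s,M\to\infty$, the threshold $r=1$ is therefore unchanged by distributing the data. Its price is $p^{1+o(1)}$ bits per machine.

### 4.3 Discussion on memory, sample size and computational efficiency

A *streaming algorithm* makes $T$ passes over the observations and keeps $B_0$ bits from one observation to the next. Its updates are arbitrary, and its output is a function of its final state.

**Corollary 4.2.** *Assume (R1)–(R3), $R\neq1$ and $\liminf n/n_{\rm inf}>1$. Put*
$$B_\star=p+\mathbb 1(R<1)\,ns(p/s)^{1-R}.$$
*For every $\delta_0>0$, almost full recovery over $\mathcal H_s^a$ is impossible if $TB_0\le B_\star p^{-\delta_0}$. It is possible with $T=O(\log p)$ and $B_0\le B_\star p^{\delta_0}$.*

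*In particular, suppose $\theta>0$ and $sa^2\to\infty$. For algorithms with $TB_0\le p^{1+o(1)}$, the sharp sample size is*
$$2s\log\min(s,p/s).$$

The last class includes gradient methods for LASSO, SCAD and MC+, iterative hard thresholding, and approximate message passing, when these run for $p^{o(1)}$ iterations with $p^{o(1)}$-bit arithmetic. For $s\ge\sqrt p$, no member of the class improves on $n_{\rm alg}$ by a constant factor, even with exponential time between passes. For $\theta<1/2$ an improvement is possible, and screening followed by BSS achieves the best one.

## 5 Conclusion

For sample sizes of order $n_{\rm alg}$, we have found the communication and memory costs of variable selection up to subpolynomial factors. Above $n_{\rm alg}$, exchanging gradients is optimal and heterogeneity costs nothing. Below it, the advantage of BSS can be had only by paying for the columns that survive marginal screening.

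Three cases remain open. For $R<1$ the lower bound applies to $\mathcal M_s^a$, but the matching protocol is proved only for $\mathcal H_s^a$, and heterogeneity may raise the exponent. We also do not treat a bounded number of machines, or sample sizes much larger than $n_{\rm alg}$.

# Supplementary material

## A Proof of Theorem 3.1

The proof has three steps.

1. While the potential is small, we compare the transcript with that of a linearized model (Section A.2).
2. We bound the potential in the linearized model (Sections A.3 and A.4).
3. We show that the potential never crosses a fixed small level (Section A.5).

### A.1 Setup

Put
$$\ell=\log V=-\log(1-\tau),\qquad\kappa=\sqrt{\tau/s},\qquad m=\lfloor p/s\rfloor,\qquad H=s\log m.$$
Then $n\tau=(2R+o(1))H$, while $s$, $\log p$ and $\ell^2$ are all $o(H)$. In particular, $3^s$ and $p^{O(1)}$ are $e^{o(H)}$.

**The prior.** Fix $s$ disjoint blocks of $m$ coordinates. A *pattern* is a vector in $\{0,\pm1\}^p$ with at most one nonzero entry in each block and none elsewhere. Write $|\zeta|$ for its number of nonzero entries and $\zeta_I$ for its restriction to the blocks in $I\subseteq[s]$. Write $\zeta\preceq\xi$ if $\zeta=\xi_I$ for some $I$.

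Let $\xi$ be a uniform pattern with $|\xi|=s$, and let $\beta=a\xi$. A public random permutation of the columns turns this prior into the uniform prior on $\mathcal H_s^a$, so it suffices to treat it. Our bounds are uniform over protocols. We may therefore fix all coins and pad the transcript to exactly $B$ bits.

**Groups.** By (R2) and (R4), there is an integer $G\le\min(M,\log^2p)$ with $G/(1+\ell)\to\infty$ and $G(1+\ell)=o(H)$. Divide the machines evenly into $G$ groups. Each group has at most $\bar n:=4n/G$ rows. Since $\tau\le\ell\le\tau(1+\ell)$,
$$\bar n\tau\to\infty,\qquad\bar n\tau\le\bar n\ell=o(H).\tag{A.1}$$

**Conditioning on the response.** The vector $y=Y/\sqrt V$ is standard Gaussian and independent of $\xi$. Let $y^{(i)}$ and $y^{[g]}$ be its parts at machine $i$ and group $g$. With probability tending to one, $\|y\|^2\sim n$ and each of these parts has squared norm at most twice its length plus $C\log p$. Fix such a $y$, and condition on it throughout. Then
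$$\kappa^2\|y\|^2=(2R+o(1))\log m,\qquad\tau\|y^{[g]}\|^2=o(H),\qquad\kappa^2\|y^{(i)}\|^2\le\lambda,\tag{A.2}$$
where $\lambda=\kappa^2(4n/M+C\log p)$. Note that $\lambda=o(\log p)$ and $M\lambda=O(\log^2p)$.

Given $\xi$, the rows of $X$ are independent, and row $l$ has law $\mathsf N(\kappa y_l\xi,\ \mathsf I-\kappa^2\xi\xi^\top)$. Call this law $P_\xi$, and let $P_0$ be the standard Gaussian law. For $I\subseteq[s]$, the *linearized law* $P_{\xi,I}$ has independent rows $\mathsf N(\kappa y_l\xi,\ \mathsf I+D)$, where
$$D=-\kappa^2\xi\xi^\top+\frac{\kappa^2}{1-\kappa^2|I|}\,\omega\omega^\top,\qquad\omega=\xi-\xi_I.\tag{A.3}$$
We use the same symbols for the law of the rows of one machine or one group.

**Parameters.** Fix $0<\delta\le\min(\delta_0/5,1/4)$, with $4\delta\le1-R$ in case (b). Set
$$(\rho,\alpha)=(m^{\delta-1},\delta)\ \text{ in case (a)},\qquad(\rho,\alpha)=(m^{R+\delta-1},1)\ \text{ in case (b)}.$$
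Put $\rho_*=m^\delta\rho$ and $b=B+2H$. Since $s/\rho\ge dm^{-\delta}/2$ and $H=O(n)$, the hypotheses give
$$\rho_*\le m^{-2\delta},\qquad b=O(nsm^{-2\delta}/\rho_*),\qquad|\widehat{\mathcal S}|\le sm^{-\delta}/\rho.\tag{A.4}$$
In case (a) we also have $b\le Mp\,m^{-3\delta}$.

**The potential.** Let $\Pi_t$ be the first $t$ bits on the board. Until Section A.5 we fix $t\le B$ and write $\Pi=\Pi_t$. We abbreviate $P(\Pi=\pi)$ to $P(\pi)$. Each event $\{\Pi=\pi\}$ is a product set over machines, and hence a product $\prod_gA_g(\pi)$ over groups. Define
$$\nu_\pi(\zeta)=\mathbb P(\zeta\preceq\xi\mid\Pi=\pi),\qquad\Psi_\pi(\xi)=\max_{\zeta\preceq\xi}\log\frac{\nu_\pi(\zeta)}{\rho^{|\zeta|}}.$$
The *core* of $(\xi,\pi)$ is the pattern $\zeta\preceq\xi$ that maximizes $\nu_\pi(\zeta)/\rho_*^{|\zeta|}$, with ties broken in a fixed order. Comparison with the zero pattern shows that the core satisfies $\nu_\pi(\zeta)\ge\rho_*^{|\zeta|}$. Therefore
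$$\delta|\zeta|\log m\le\Psi_\pi(\xi).\tag{A.5}$$

Call a measure $\mu$ on patterns *spread* if $\mu(\omega\succeq\zeta')\le\rho_*^{|\zeta'|}$ for every pattern $\zeta'$. For fixed $\pi$ and $\zeta$, the measure
$$\mu_{\pi,\zeta}(\omega)=\mathbb P(\xi=\zeta+\omega,\ \text{core}=\zeta\mid\Pi=\pi)\,/\,\nu_\pi(\zeta)\tag{A.6}$$
is spread. Indeed, if it gives positive mass to $\{\omega\succeq\zeta'\}$, then maximality of the core gives $\nu_\pi(\zeta+\zeta')\le\nu_\pi(\zeta)\rho_*^{|\zeta'|}$. Note also that $\sum_\zeta\nu_\pi(\zeta)=2^s$.

### A.2 Comparison with the linearized model

Fix $\gamma\in(0,1)$ in this subsection.

**Lemma A.1.** *Let $\mu$ be spread. Let $\Gamma$ be a symmetric matrix with eigenvalues in $[0,1]$ and $\operatorname{tr}\Gamma\le sm^{-\delta}/\rho_*$. Then*
$$\mu(\omega^\top\Gamma\omega\ge\gamma s)\le e^{-\gamma\delta H/40}.$$

*Proof.* Put $j_0=\lceil\gamma s/16\rceil$. Call a set $\mathcal C$ of coordinates *small* if $|\mathcal C|\le sm^{-\delta/2}/\rho_*$. For a small set,
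$$\mu\big(|\mathcal S(\omega)\cap\mathcal C|\ge j_0\big)\le(2e|\mathcal C|\rho_*/j_0)^{j_0}\le e^{-(\gamma\delta/32-o(1))H}.$$
It suffices to find $e^{o(H)}$ small sets such that every $\omega$ with $\omega^\top\Gamma\omega\ge\gamma s$ meets one of them in at least $j_0$ coordinates.

The first set is $\mathcal C_0=\{j:\Gamma_{jj}>m^{-\delta/2}\}$, which is small by the trace bound. Suppose that $\omega$ meets it in fewer than $j_0$ coordinates. Let $\omega'$ be $\omega$ with those coordinates set to zero. Then $\|\Gamma^{1/2}(\omega-\omega')\|\le\sqrt{\gamma s}/4$.

Sample $N=\lceil16sm^{-\delta/2}/\gamma\rceil=o(s)$ signed coordinates of $\omega'$ uniformly with replacement. Let $\hat\omega$ be $|\omega'|/N$ times their sum. It is unbiased for $\omega'$, and
$$\mathbb E\|\Gamma^{1/2}(\hat\omega-\omega')\|^2\le s^2m^{-\delta/2}/N\le\gamma s/16.$$
So $\|\Gamma^{1/2}(\hat\omega-\omega)\|\le\sqrt{\gamma s}/2$ for some $\hat\omega$ in a fixed list of at most $s(2p)^N=e^{o(H)}$ vectors.

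The angle between $\Gamma^{1/2}\omega$ and $\Gamma^{1/2}\hat\omega$ is then at most $\pi/6$. Hence $u=\Gamma\hat\omega/\|\Gamma^{1/2}\hat\omega\|$ satisfies $\|u\|\le1$ and $\langle u,\omega\rangle\ge\sqrt{\gamma s}/2$. Let
$$\mathcal C(\hat\omega)=\{j:|u_j|\ge\tfrac14\sqrt{\gamma/s}\}.$$
This set has at most $16s/\gamma$ elements, so it is small. Coordinates outside it contribute at most $\sqrt{\gamma s}/4$ to $\langle u,\omega\rangle$. By Cauchy–Schwarz, $\omega$ has at least $\gamma s/16$ coordinates in $\mathcal C(\hat\omega)$. ∎

Next, let $s/2\le s'\le s$, $0<\tau'\le\tau$ and $n'\le\bar n$. For a pattern with $|\omega|=s'$, let $\tilde P_\omega$ be the law of $n'$ independent rows $\mathsf N(0,\mathsf I-\tau'\omega\omega^\top/s')$. Let $\tilde P_0$ be standard Gaussian.

**Lemma A.2.** *For a measurable set $A$, let*
$$\mathcal B(A)=\big\{\omega:|\omega|=s',\ \tilde P_\omega(A)>e^{\gamma\bar n\tau}\big(\tilde P_0(A)+e^{-b}\big)\big\}.$$
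*Every spread measure $\mu$ satisfies $\mu(\mathcal B(A))\le e^{-c_1H}$, where $c_1=\gamma\delta/480$.*

*Proof.* Suppose not, and let $\mu'$ be $\mu$ conditioned on $\mathcal B(A)$. Let $\tilde{\mathcal L}_\omega=d\tilde P_\omega/d\tilde P_0$ and $\bar{\mathcal L}=\mathbb E_{\mu'}\tilde{\mathcal L}_\omega$. Put $q=\lfloor sm^{-\delta}/(\tau\rho_*)\rfloor$. By (A.4) and $G\le\log^2p$, we have $b/q\le\gamma\bar n\tau/3$.

Take patterns $\omega_1,\dots,\omega_q$. Let $v_i=\omega_i/\sqrt{s'}$, and let $Z_i$ be the matrix with columns $v_1,\dots,v_i$. A Gaussian integral, followed by successive Schur complements, gives
$$\mathbb E_{\tilde P_0}\prod_{i\le q}\tilde{\mathcal L}_{\omega_i}=\det\big((1-\tau')\mathsf I+\tau'Z_q^\top Z_q\big)^{-n'/2}=\prod_{i\le q}\big(1-\tau'v_i^\top\Gamma_iv_i\big)^{-n'/2},$$
where $\Gamma_1=0$ and
$$\Gamma_{i+1}=\tau'Z_i\big((1-\tau')\mathsf I+\tau'Z_i^\top Z_i\big)^{-1}Z_i^\top.$$
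The nonzero eigenvalues of $\Gamma_{i+1}$ have the form $\tau'x/(1-\tau'+\tau'x)<1$, where $x$ is an eigenvalue of $Z_i^\top Z_i$. The $i$ eigenvalues $x$ have mean one. By concavity, $\operatorname{tr}\Gamma_{i+1}\le\tau'q\le sm^{-\delta}/\rho_*$.

Apply Lemma A.1 with $\gamma/6$ in place of $\gamma$. For any $\omega_1,\dots,\omega_{i-1}$, it gives $\mu'(v_i^\top\Gamma_iv_i>\gamma/3)\le e^{c_1H}e^{-2c_1H}$. By (A.1),
$$\mathbb E_{\omega_i\sim\mu'}\big(1-\tau'v_i^\top\Gamma_iv_i\big)^{-n'/2}\le e^{\gamma\bar n\tau/3}+e^{\bar n\ell/2-c_1H}\le2e^{\gamma\bar n\tau/3}.$$
Integrating $\omega_q,\dots,\omega_1$ in turn gives $\|\bar{\mathcal L}\|_{L^q(\tilde P_0)}\le2e^{\gamma\bar n\tau/3}$. By Hölder's inequality,
$$\mathbb E_{\mu'}\tilde P_\omega(A)\le2e^{\gamma\bar n\tau/3}\tilde P_0(A)^{1-1/q}\le2e^{\gamma\bar n\tau/3+b/q}\big(\tilde P_0(A)+e^{-b}\big).$$
Since $\bar n\tau\to\infty$, this contradicts the definition of $\mathcal B(A)$. ∎

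**Lemma A.3.** *With probability at least $1-e^{-cH}$, we have $P_\xi(\Pi)\ge e^{-B-H}$ and, if the core $\xi_I$ has $|I|\le s/2$,*
$$P_\xi(\Pi)\le e^{9R\gamma H}P_{\xi,I}(\Pi).$$

*Proof.* There are at most $2^B$ transcripts, so the first inequality fails with probability at most $e^{-H}$.

*Separating the correlation.* Fix a group $g$. Let $x$ be its design matrix and $A=A_g(\pi)$. Let $\zeta=\xi_I$ with $k=|I|\le s/2$. Put $\omega=\xi-\zeta$ and $u=y^{[g]}-\kappa x\zeta$.

The columns in $\mathcal S(\zeta)$ have the same law under $P_\xi$ and $P_{\xi,I}$. Given these columns, the remaining parts of the rows are independent Gaussians. Under both laws, row $l$ has conditional mean $\kappa u_l\omega/(1-k\kappa^2)$. Its conditional covariance is $\mathsf I$ under $P_{\xi,I}$. Under $P_\xi$ it is $\mathsf I-\tau'\omega\omega^\top/s'$, where
$$s'=s-k,\qquad\tau'=s'\kappa^2/(1-k\kappa^2)\le\tau.$$

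Rotate the rows so that $u$ lies along the first axis. Let $F$ consist of the columns in $\mathcal S(\zeta)$ and the first rotated row. Let $\tilde x$ be the remaining entries. This change of variables depends on $\zeta$ but not on $\omega$.

Under $P_\xi$ and $P_{\xi,I}$, the matrix $\tilde x$ is independent of $F$. Its law is $\tilde P_\omega$ and $\tilde P_0$ respectively, on the coordinates outside $\mathcal S(\zeta)$. The density of $F$ under $P_\xi$ is at most $(1-\tau')^{-1/2}\le e^{\ell/2}$ times its density under $P_{\xi,I}$.

Let $A_F$ be the section of $A$ at $F$, and let $\mathcal E$ be the event $\omega\in\mathcal B(A_F)$. Integrating over $F$ gives
$$P_\xi(A\setminus\mathcal E)\le e^{\ell/2+\gamma\bar n\tau}\big(P_{\xi,I}(A)+e^{-b}\big).\tag{A.7}$$

*The event $\mathcal E$ is rare.* Now let $\pi=\Pi$ and let $\zeta$ be the core. Take $\mathcal E$ to be empty if $|\zeta|>s/2$. Put $z=c_1H/4$. We bound $\mathbb P(\mathcal E)$ by three terms.

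First, under $P_\xi$, the log-likelihood ratio $\log(dP_\xi/dP_0)(x)$ is at most $(\bar n\ell+\tau\|y^{[g]}\|^2)/2$ plus a centered Gaussian of variance at most $\tau\|y^{[g]}\|^2$. By (A.1) and (A.2), it exceeds $z$ with probability at most $e^{-z}$.

Second,
$$\mathbb E\Big[\frac{P_0(A)}{P_\xi(A)}\,\Big|\,\xi\Big]=\sum_\pi P_0(A_g(\pi))\prod_{g'\ne g}P_\xi(A_{g'}(\pi))\le1.$$
So $P_\xi(A)<e^{-z}P_0(A)$ with probability at most $e^{-z}$.

Third, given $(\xi,\Pi)$, the matrix $x$ has law $P_\xi(\cdot\mid A)$. Outside the two events above, its density with respect to $P_0(\cdot\mid A)$ is at most $e^{2z}$. The law $P_0(\cdot\mid A)$ depends only on $\Pi$. For fixed $\pi$ and $x$, the set $\mathcal B(A_F)$ depends only on $\zeta$. By (A.6) and Lemma A.2, the posterior mass of those $\xi$ for which $\mathcal E$ holds is therefore at most
$$\sum_{|\zeta|\le s/2}\nu_\pi(\zeta)\,\mu_{\pi,\zeta}(\mathcal B(A_F))\le2^se^{-c_1H}.$$

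Together, $\mathbb P(\mathcal E)\le2e^{-z}+2^se^{2z-c_1H}\le3e^{-z}$.

*Conclusion.* By Markov's inequality, with probability at least $1-6Ge^{-z}$, every group has $P_\xi(\mathcal E\mid A)\le1/2$. If also $P_\xi(A)\ge P_\xi(\Pi)\ge e^{-B-H}$, then the term $e^{-b}$ contributes at most $P_\xi(A)/4$ to (A.7). Hence
$$P_\xi(A)\le4e^{\ell/2+\gamma\bar n\tau}P_{\xi,I}(A).$$
Multiply over the groups, using $G(1+\ell)=o(H)$ and $G\bar n\tau=(8R+o(1))H$. ∎

### A.3 Planting decoys

Put $q_0=m^{\alpha-1}$. Given $\xi$, let $W$ have independent entries on the block coordinates outside $\mathcal S(\xi)$. Each entry equals $1$ or $-1$ with probability $q_0/2$ each, and is zero otherwise. All other entries of $W$ are zero.

Let $P^W_{\xi,I}$ be the law of $X+\kappa yW^\top$ when $X\sim P_{\xi,I}$. The decoy columns then have the same mean shift as true columns.

**Lemma A.4.** *In case (a), if $P_{\xi,I}(\pi)\ge e^{-b}$, then*
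$$\mathbb E_W\log\frac{P^W_{\xi,I}(\pi)}{P_{\xi,I}(\pi)}\ge-s.$$

*Proof.* Drop the subscripts $\xi,I$. Fix a machine $i$, and put $\varsigma=\kappa\|y^{(i)}\|\le\sqrt\lambda$. Let $A$ be this machine's factor of $\{\Pi=\pi\}$, and write $P(A)=e^{-b_i}$. We claim that
$$\mathbb E_W\log\frac{P^W(A)}{P(A)}\ge-q_0\lambda\,p^{o(1)}\big(\sqrt{pb_i}+pq_0\big).\tag{A.8}$$

For each possible decoy coordinate $j$, let $z_j$ be the component of the local column $j$ along $y^{(i)}$. Under $P$, the $z_j$ are independent $\mathsf N(0,1)$ variables, independent of the rest $F$ of the local data. Under $P^W$, each $z_j$ is shifted by $\varsigma W_j$ and nothing else changes.

Let $\bar P=P(\cdot\mid A)$. Let $\bar P_j$ be the law of $z_j$ under $\bar P$ given $(F,z_{<j})$, and put $d_j=\mathrm{KL}(\bar P_j\,\|\,\mathsf N(0,1))$. The chain rule gives $\sum_j\mathbb E_{\bar P}\,d_j\le b_i$.

*A coupling.* Let $\bar z$ denote $z$ clipped to $[-z_0,z_0]$, where $z_0=4\sqrt{\log p}$. Note that $e^{\varsigma z_0}=p^{o(1)}$. Define
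$$c_{j,\pm}=\mathbb E_{\bar P_j}e^{\pm\varsigma\bar z},\qquad f_{j,\pm}(z)=\frac{e^{\pm\varsigma\bar z}}{c_{j,\pm}},\qquad f_{j,0}=\frac{1-q_0(f_{j,+}+f_{j,-})/2}{1-q_0}.$$
Each $f$ has mean one under $\bar P_j$. Moreover $|f_{j,\pm}-1|\le\varsigma p^{o(1)}$ and $|f_{j,0}-1|\le q_0\varsigma p^{o(1)}<1$.

Draw $(F,z)$ from $\bar P$. Then draw the $W_j$ independently, giving the value $w$ its prior probability multiplied by $f_{j,w}(z_j)$. Successive conditioning shows that $\mathbb E_{\bar P}\prod_jf_{j,w_j}(z_j)=1$ for every $w$. Thus $W$ has its prior law. Given $W$, the data have density $\prod_jf_{j,W_j}(z_j)$ with respect to $\bar P$.

This conditional law is supported on $A$, so its divergence from $P^W$ is at least $-\log P^W(A)$. Averaging over $W$,
$$-\mathbb E_W\log P^W(A)\le b_i+\sum_j\mathbb E\big[\log f_{j,W_j}(z_j)-\varsigma W_jz_j+\varsigma^2W_j^2/2\big].$$

*One coordinate.* Given $(F,z_{<j})$, the $j$th term equals
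$$\frac{q_0}2\Big\{\varsigma^2-\log(c_{j,+}c_{j,-})-\varsigma\,\mathbb E_{\bar P_j}\big[(f_{j,+}-f_{j,-})(z-\bar z)\big]\Big\}+(1-q_0)\mathbb E_{\bar P_j}[f_{j,0}\log f_{j,0}].$$
The last term is at most $\mathbb E_{\bar P_j}(f_{j,0}-1)^2\le q_0^2\varsigma^2p^{o(1)}$. For $z>z_0$ we have $f_{j,+}\ge1\ge f_{j,-}$, and the reverse holds for $z<-z_0$. So $(f_{j,+}-f_{j,-})(z-\bar z)\ge0$, and that term can be dropped.

For independent $z,z'\sim\bar P_j$,
$$c_{j,+}c_{j,-}=1+\mathbb E\big[\cosh(\varsigma(\bar z-\bar z'))-1\big].$$
The integrand lies in $[0,\varsigma^2p^{o(1)}]$. By Pinsker's inequality, replacing $\bar P_j$ by $\mathsf N(0,1)$ changes the expectation by at most $\varsigma^2p^{o(1)}\sqrt{d_j}$. Removing the clipping then changes it by at most $\varsigma^2p^{-2}$. This follows from Cauchy–Schwarz and $\cosh x-1\le x^2e^{|x|}$, since clipping occurs with probability at most $4p^{-8}$.

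After both changes the right-hand side equals $e^{\varsigma^2}$. The logarithm is 1-Lipschitz on $[1,\infty)$. Hence the $j$th term is at most $q_0\varsigma^2p^{o(1)}(\sqrt{d_j}+q_0)$. Since $\sum_j\mathbb E\sqrt{d_j}\le\sqrt{pb_i}$, this proves (A.8).

*Summing over machines.* We have $\sum_ib_i\le b\le Mp\,m^{-3\delta}$, $pq_0\le2sm^\delta$ and $q_0\le m^{-3\delta}$. The total loss in (A.8) is therefore at most
$$pq_0\,M\lambda\,p^{o(1)}\Big(\sqrt{b/(Mp)}+q_0\Big)\le s\,m^{-\delta/2}p^{o(1)}\le s.\qquad∎$$

### A.4 The potential in the linearized model

Put $\epsilon=\min\{1/12,\ \delta^2/(4R)\}$. Fix $0<\eta\le\delta\epsilon/2$, and let $h=\eta H$.

**Lemma A.5.** *There is $c_2>0$, depending only on $\eta,\delta,R$, such that for every $I$ with $|I|\le\epsilon s$,*
$$\mathbb E_\xi\sum_\pi P_{\xi,I}(\pi)\,\mathbb 1\big\{\Psi_\pi(\xi)\ge h,\ P_{\xi,I}(\pi)\ge e^{-b}\big\}\le e^{-c_2H}.$$

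*Proof.* Define a joint law $Q$ as follows. Draw $\xi$ and $W$ as above, and let $U=\xi+W$.

- In case (a), draw $X\sim P^W_{\xi,I}$ and put $X^\circ=X-\kappa yU^\top$.
- In case (b), draw $X\sim P_{\xi,I}$ and put $X^\circ=X$. Here $q_0=1$, and $W$ only assigns signs to the null coordinates.

In both cases, $X^\circ$ is independent of $U$ given $\xi$. Its columns outside $\mathcal S(\xi)$ are standard Gaussian and independent of the others. The transcript is a function of $(X^\circ,U)$. Let $Q_0$ be the law in which $(\xi,U)$ is unchanged and $X^\circ$ is an independent standard Gaussian matrix. The functions $\nu_\pi$ and $\Psi_\pi$ remain those of the original model.

Given $U$, the pattern $\xi$ picks a uniform nonzero entry of $U$ in each block, independently across blocks. Let $\xi'$ be a fresh draw from this conditional law. Given $\xi$ alone, the blocks of $\xi'$ are independent. Each agrees with $\xi$ with probability
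$$\mathbb E\big[(1+\mathrm{Bin}(m-1,q_0))^{-1}\big]\le(mq_0)^{-1}=m^{-\alpha}.$$
Otherwise it is uniform on the $2m-2$ signed coordinates of the block outside $\mathcal S(\xi)$.

*Step 1: passing to $Q$.* Define
$$\phi_\pi(U)=\sum_{J\subseteq[s]}m^{\alpha|J|}\,\mathbb E\big[\nu_\pi(\xi'_J)^\alpha\mid U\big].$$
Fix $\xi$ and $\pi$. Condition on the set $J_0\subseteq J$ of blocks where $\xi'$ agrees with $\xi$. Using $\nu_\pi(\xi'_J)\le\nu_\pi(\xi'_{J\setminus J_0})$ and Jensen's inequality,
$$\mathbb E_W\phi_\pi(U)\le\sum_{J_0\subseteq J\subseteq[s]}m^{\alpha|J|}\,m^{-\alpha|J_0|}\,(2m-2)^{-\alpha|J\setminus J_0|}\le3^s.$$
Call $W$ *good* if $\phi_\pi(U)\le3^sb^2$. It fails to be good with probability at most $b^{-2}$. Let $\mathcal G=\{\phi_\Pi(U)\le3^sb^2\}$.

Suppose $P_{\xi,I}(\pi)\ge e^{-b}$, and put $\Delta(W)=\log\{Q(\pi\mid\xi,W)/P_{\xi,I}(\pi)\}$. Then $\Delta\le b$. In case (a), Lemma A.4 gives $\mathbb E\Delta\ge-s$. In case (b), $\Delta=0$. In either case $\mathbb E[\Delta;\ W\text{ good}]\ge-s-1$. By Jensen's inequality,
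$$Q(\Pi=\pi,\ \mathcal G\mid\xi)=P_{\xi,I}(\pi)\,\mathbb E[e^\Delta;\ W\text{ good}]\ge\tfrac12e^{-2s-2}P_{\xi,I}(\pi).$$
It therefore suffices to prove $Q(\mathcal E_J)\le e^{-cH}$ for each $J\subseteq[s]$, where
$$\mathcal E_J=\{\nu_\Pi(\xi_J)\ge e^h\rho^{|J|}\}\cap\mathcal G.$$

*Step 2: the bound under $Q_0$.* Under $Q_0$, the law of $\xi$ given $(X^\circ,U)$ is that of $\xi'$ given $U$. Markov's inequality and the definition of $\mathcal G$ give
$$Q_0(\mathcal E_J)\le3^sb^2e^{-\alpha h}(m\rho)^{-\alpha|J|}.\tag{A.9}$$

*Step 3: information in the true columns.* For $K\subseteq[s]$, let $\mathcal L_{\xi,K}$ be the density of the columns of $X^\circ$ in $\mathcal S(\xi_K)$ under $Q(\cdot\mid\xi)$, relative to the standard Gaussian. These columns have independent rows $\mathsf N(u_l,\mathsf I+D_K)$. Here $D_K$ is a principal submatrix of (A.3), $u_l=0$ in case (a), and $u_l=\kappa y_l\xi_K$ in case (b).

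An entry of $D_K$ has magnitude $\kappa^2$ if one of its indices lies in a block of $I$. Otherwise its magnitude is at most $2\epsilon\kappa^2$. Hence
$$\|D_K\|_F^2\le\kappa^4s|K|(2\epsilon+4\epsilon^2)\le3\epsilon\kappa^2|K|\le1/4.$$
Since $x-\log(1+x)\le x^2$ for $x\ge-1/2$,
$$\mathbb E\log\mathcal L_{\xi,K}\le\tfrac12\sum_l\|u_l\|^2+\tfrac n2\|D_K\|_F^2.$$
The second term is at most $4R\epsilon|K|\log m\le\delta^2|K|\log m$. The first is zero in case (a) and $(R+o(1))|K|\log m$ in case (b). In both cases the sum is at most $\alpha|K|\log(m\rho)$.

For independent standard Gaussian vectors $g_l$, the deviation of $\log\mathcal L_{\xi,K}$ from its mean is
$$\sum_l\Big\{u_l^\top(\mathsf I+D_K)^{1/2}g_l+\tfrac12\big(g_l^\top D_Kg_l-\operatorname{tr}D_K\big)\Big\}.$$
Both $\sum_l\|u_l\|^2$ and $n\|D_K\|_F^2$ are $O(H)$, and $\|D_K\|_{\rm op}\le1/2$. Apply the Gaussian tail bound, Bernstein's inequality and a union bound over $K$. With probability at least $1-e^{-cH}$,
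$$\mathcal L_{\xi,K}\le(m\rho)^{\alpha|K|}e^{\alpha h/4}\quad\text{for all }K\subseteq[s].\tag{A.10}$$

*Step 4: change of measure.* The event $\mathcal E_J$ depends only on $(X^\circ,U,\xi_J)$. Let $\mathcal R_J$ be the likelihood ratio of this triple under $Q$ relative to $Q_0$. It is the average of $\mathcal L_{\xi'',[s]}$ over $\xi'$, where $\xi''$ equals $\xi$ on $J$ and $\xi'$ elsewhere.

Suppose that $\xi''$ agrees with $\xi$ exactly on $K\supseteq J$. Its other columns are then null columns, and integrating them out turns $\mathcal L_{\xi'',[s]}$ into $\mathcal L_{\xi,K}$. Hence
$$\mathbb E_Q\big[\mathcal R_J\mid\xi,X^\circ_{\mathcal S(\xi)}\big]\le\sum_{K\supseteq J}m^{-\alpha|K\setminus J|}\mathcal L_{\xi,K}.$$
Since $\rho\le1$, on (A.10) this is at most $2^s(m\rho)^{\alpha|J|}e^{\alpha h/4}$. Split according to whether $\mathcal R_J\le(m\rho)^{\alpha|J|}e^{\alpha h/2}$. Markov's inequality and (A.9) give
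$$Q(\mathcal E_J)\le e^{-cH}+2^se^{-\alpha h/4}+3^sb^2e^{-\alpha h/2}.$$
This is the required bound, because $3^sb^2=e^{o(H)}$. ∎

### A.5 Completion of the proof

Write $\Psi_t=\Psi_{\Pi_t}(\xi)$. Choose $\gamma\in(0,1)$ with $9R\gamma\le\min(1,c_2/2)$.

If $\Psi_t\le2h$, then (A.5) shows that the core $\xi_I$ has $|I|\le\epsilon s$. On the event of Lemma A.3 we then have $P_{\xi,I}(\Pi_t)\ge e^{-b}$. Summing Lemma A.5 over $I$ gives, for every $t\le B$,
$$\mathbb P(h\le\Psi_t\le2h)\le e^{-cH}+2^se^{9R\gamma H-c_2H}\le e^{-c'H}.$$

We have $\Psi_0=0$, because $\rho\ge1/(2m)$. By Bayes' rule,
$$\Psi_{t+1}-\Psi_t\le-\log\mathbb P(\Pi_{t+1}\mid\Pi_t).$$
The right-hand side exceeds $h$ with probability at most $2e^{-h}$. If no step exceeds $h$, then the potential can reach $h$ only by visiting $[h,2h]$. Since $B=e^{o(H)}$, a union bound over $t$ gives $\mathbb P(\Psi_B\ge h)\to0$.

Finally, fix the full transcript $\pi$, and put $j=\lceil2\eta s/\delta\rceil$. Suppose that $\Psi_B<h$ and $|\widehat{\mathcal S}\cap\mathcal S(\xi)|\ge j$. Then $\xi$ extends a pattern $\zeta$ supported in $\widehat{\mathcal S}$ with $|\zeta|=j$ and $\nu_\pi(\zeta)<e^h\rho^j$. By (A.4), the posterior probability of this event is at most
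$$e^h\big(2e|\widehat{\mathcal S}|\rho/j\big)^j\le e^{-\eta H+O(s)}.$$
Since $\eta$ can be taken arbitrarily small, Theorem 3.1 follows. ∎

## B Proof of Theorem 4.1

Write $S=\mathcal S(\beta)$. All estimates below are uniform in $\beta$. We first record two properties of the design. We then show that, in probability, the output of Stage 1 satisfies
$$|\mathcal S(\hat\beta)\,\triangle\,S|=o(s),\qquad\|\hat\beta-\beta\|^2=o(V).\tag{B.1}$$
Last, we show that Stage 2 turns (B.1) into exact recovery.

### B.1 Two properties of the design

Let $k$ be an integer with $s/\sqrt L\le k=o(s)$, and put $\chi=C\sqrt{kL/n}$. Then $\chi=o(\sqrt{sL/n})=o(1)$ and $\chi^2=O(ka^2/V)$. With probability tending to one:

**(i)** For every $F\subseteq S^c$ with $|F|\le2k$, the matrix $Z=[X_{S\cup F},E]$ satisfies $\|Z^\top Z/n-\mathsf I\|_{\rm op}\le\chi$.

**(ii)** For every $F\subseteq S^c$ with $|F|=k$ and every $u$ in the column span of $[X_S,E]$, we have $\|X_F^\top u\|\le(1+o(1))\sqrt{2kL}\,\|u\|$.

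Both follow from the Gaussian singular value bound of Davidson and Szarek (2001). It states that the singular values of an $N_1\times N_2$ standard Gaussian matrix lie within $\sqrt{N_2}+x$ of $\sqrt{N_1}$, with probability at least $1-2e^{-x^2/2}$. Take a union bound over $F$, using $\log\binom pk\le(1+o(1))kL$ and $s=o(kL)$. For (ii), first condition on $[X_S,E]$ and project $X_F$ onto its span.

### B.2 Stage 1 for $R>1$

Let $e=\beta-\hat\beta$ before round $i$. We prove by induction that
$$\|e_{S^c}\|_0\le k,\qquad\|e_{S^c}\|\le\chi\sigma_i/\sqrt\vartheta,\qquad1+\|e\|^2\le\sigma_i^2.$$
These hold for $i=0$. Round $i$ thresholds the vector $\beta+w$, where $w=X^\top(Xe+E)/n-e$. By (i), $\|w_{S\cup F}\|\le\chi\sigma_i$ whenever $|F|\le k$.

Let $F\subseteq S^c$ with $|F|=k$. Apply (ii) to $X_Se_S+E$ and (i) to $e_{S^c}$. This gives
$$\|w_F\|\le(1+o(1))\sigma_i\sqrt{2kL/n}+\chi^2\sigma_i/\sqrt\vartheta<t_i\sqrt k.$$
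So fewer than $k$ null coordinates survive. The new error $e^+$ satisfies $\|e^+_{S^c}\|\le\chi\sigma_i\le\chi\sigma_{i+1}/\sqrt\vartheta$.

Let $N$ be the number of true coordinates set to zero. Each of them has $|\beta_j|\le t_i+|w_j|$, so
$$\|e^+\|\le t_i\sqrt N+\chi\sigma_i.\tag{B.2}$$
Using $N\le s$ and $2sL/n=\tau/(R+o(1))$, we get $\|e^+\|^2\le\tau\vartheta\sigma_i^2$. Since $(1-\tau)V=1$,
$$1+\|e^+\|^2\le(1-\tau)V+\tau\vartheta\sigma_i^2\le\sigma_{i+1}^2.$$
This completes the induction.

After $O(\log p)$ rounds we have $\sigma_i^2=V$, and then $t_i\le\sqrt\vartheta\,a$. In that round, a true coordinate set to zero has $|w_j|\ge(1-\sqrt\vartheta)a$. Thus $N=O(\chi^2V/a^2)=O(k)$, and (B.2) gives (B.1).

### B.3 Stage 1 for $R\le1$

The ratio $n_{\rm alg}/n_{\rm inf}$ tends to one as $sa^2\to0$. The hypotheses therefore keep $sa^2$ bounded away from zero, and so $n\asymp sL$.

*Screening.* Condition on $Y$, with $\|Y\|^2\sim nV$. Then $X_j^\top Y/n$ is Gaussian with mean $(1+o(1))\beta_j$ and variance at most $(1+o(1))a^2/(2RL)$. Gaussian tails and Markov's inequality give, with probability tending to one,
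$$|S\setminus\mathcal U|=o(s),\qquad|\mathcal U|\le s(p/s)^{1-R+\delta_0/2}.$$
The protocol aborts if the second bound fails, so it stays within the stated budget.

By (i), the restriction of $\beta$ to $\mathcal U$ has residual sum of squares at most $n\sigma^2$. Here $\sigma^2=1+\epsilon_psa^2$, for a deterministic sequence $\epsilon_p\to0$. The minimizer $\hat\beta$ satisfies the same bound.

*Selection.* Fix $x_0>0$. Condition on $[X_S,E]$ satisfying (i) with $F=\emptyset$. Consider any $v\in\{0,\pm a\}^p$ with $\|v\|_0\le s$ and with $xs\ge x_0s$ nonzero entries outside $S$. Put $u=xsa^2$.

The vector $v$ omits at least $xs$ true variables. Hence $y_0=Y-X_Sv_S$ has $\|y_0\|^2\ge(1-o(1))n(1+u)$. Also $X_{S^c}v_{S^c}\sim\mathsf N(0,u\mathsf I)$. A Chernoff bound gives
$$\mathbb P\big(\|Y-Xv\|^2\le n\sigma^2\big)\le\Big(1+\frac u{\sigma^2}\Big)^{-n/2}\exp\Big\{\frac n2-\frac{\|y_0\|^2}{2(\sigma^2+u)}\Big\}\le\Big(1+\frac{sa^2}{\sigma^2}\Big)^{-xn/2}e^{o(n)}.$$
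The last step uses concavity of the logarithm and $(\sigma^2-1)/u\le\epsilon_p/x_0$.

For each value of $x$ there are at most $e^{xsL+O(s)}$ such vectors. Moreover,
$$\liminf\frac{n\log(1+sa^2/\sigma^2)}{2sL}>1.$$
Along subsequences where $sa^2$ is bounded, $\sigma\to1$ and this is the hypothesis on $n/n_{\rm inf}$. Along subsequences where $sa^2\to\infty$, the logarithm diverges.

A union bound therefore excludes all such $v$. Since $x_0$ is arbitrary, $\hat\beta$ has $o(s)$ false positives. Choose $k=o(s)$ large enough to bound their number. Then (i) gives
$$(1-\chi)\big(1+\|\hat\beta-\beta\|^2\big)\le\sigma^2.$$
Hence $\|\hat\beta-\beta\|^2=o(sa^2)$, which implies (B.1).

### B.4 Stage 2

Let $\beta^o$ be the least squares estimator on $S$, and put $z=\beta^o+X^\top(Y-X\beta^o)/n$. Then $z_S=\beta^o_S$, and $\|\beta^o-\beta\|^2=O(s/n)=o(1)$ in probability.

For $j\in S$, given $X_S$, the variable $z_j-\beta_j$ is centered Gaussian with variance $(1+o(1))/n$. For $j\notin S$, given $(X_S,E)$, the same is true of $z_j$. Recall that $a=\sqrt{2r(\log p)/n}$. By the choice of $c_0$ and a union bound, there is a constant $g>0$ such that, with probability tending to one,
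$$\min_{j\in S}|z_j|\ge(c_0+g)a,\qquad\max_{j\notin S}|z_j|\le(c_0-g)a.$$

Now let $e=\beta^o-\hat\beta$. By (B.1) we may assume that $\|e_{S^c}\|_0\le k$ and $\chi\|e\|<ga\sqrt k$. A round thresholds $z+w$, where $w=(X^\top X/n-\mathsf I)e$. By (i), $\|w_{S\cup F}\|\le\chi\|e\|$ whenever $|F|\le k$.

A coordinate can be misclassified only if $|w_j|\ge ga$. So there are again fewer than $k$ false positives. On $S$ and on the false positives, $|e_j^+|\le(1+1/g)|w_j|$. Therefore
$$\|e^+\|\le(1+1/g)\chi\|e\|\le\|e\|/2.$$
After $O(\log p)$ rounds, $\chi\|e\|<ga$. From then on no coordinate is misclassified.

*Rounding.* On the events above, and with the entries of $X$ and $E$ bounded by $p$, every transmitted number has magnitude $p^{O(1)}$. The protocol aborts otherwise. Round each number to precision $p^{-C}$ for a large constant $C$, so that it takes $O(\log p)$ bits. In Stage 1 the resulting errors are absorbed by slightly enlarging $\chi$ and $\epsilon_p$. In Stage 2 they add $o(a)$ to $\|w\|$ in each round, which does not affect the conclusion. ∎

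## C Proof of Corollary 4.2

Cut the stream into $M=\min(n,\lceil\log^2p\rceil)$ consecutive pieces of nearly equal length. This $M$ satisfies (R4). Posting the memory state at the end of each piece simulates the algorithm with $MTB_0$ bits. Replace the output by the empty set if it has more than $2s$ elements. Theorem 3.1, applied with a smaller $\delta_0$, gives the lower bound.

For the upper bound, a gradient round is one pass with $O(p\log p)$ bits of memory. When $R\le1$, one pass computes $\mathcal U$ and a second stores $(X_{\mathcal U},Y)$. Theorem 4.1, applied with $M=n$ and a smaller $\delta_0$, gives the claim.

Finally, suppose $\theta>0$ and $sa^2\to\infty$. Then $n/n_{\rm inf}\to\infty$, $n_{\rm alg}\sim2sL$, and
$$ns(p/s)^{1-R}=p^{1+\theta-R(1-\theta)+o(1)}.$$
Let $R_\star=\min\{1,\theta/(1-\theta)\}$. If $R<R_\star$, then $B_\star$ exceeds $p$ by a polynomial factor. If $R>R_\star$, then Algorithm 1 with a small enough $\delta_0$ uses $O(p\log p)$ bits and $O(\log p)$ passes. The threshold is therefore $R_\star n_{\rm alg}\sim2s\log\min(s,p/s)$. ∎
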